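\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\alg}[1]{\langle #1\rangle}
\begin{document}
\title[Ergodicity and chaos with a single Brownian motion]{Ergodicity and chaos of the finite dimensional approximation of the 3D Navier--Stokes equations forced by a single Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Galerkin approximations of the three dimensional Navier--Stokes equations with additive noise. If the forced directions generate the state space under the nonlinearity, the system mixes exponentially, its invariant measure has a positive density, and its top Lyapunov exponent is positive at small viscosity. For a large cut-off, a given set of modes supports such a noise if and only if it generates $\Z^3$, and in that case one Brownian motion in almost any direction is enough. For fully forced modes we determine, up to one unit, how large the cut-off has to be.
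\end{abstract}
\maketitle

\section{Introduction}

A random force acting in very few directions can select a unique statistical equilibrium for a fluid, because the nonlinearity passes the randomness on to the other directions. For Galerkin approximations of the Navier--Stokes equations this was proved by E and Mattingly \cite{EM} in dimension two and by Romito \cite{Rom} in dimension three. Romito assumes that each forced mode is forced in all its four real components, and that the set of forced indices is \emph{determining}. His basic example consists of the three lowest modes, that is, of twelve forced directions. He states without proof \cite[Claim 1]{Rom} that every set of indices which lies below the cut-off and generates the group $\Z^3$ is determining.

Without a cut-off, the role of the generators of the lattice is understood. Hairer and Mattingly \cite{HM} identified it in dimension two. In dimension three Nersesyan \cite{Ner}, using the method of Agrachev and Sarychev \cite{AS}, proved that fully forced modes give approximate controllability exactly when they generate $\Z^3$; he also found a control space of dimension six. These arguments are free to pass through high modes. For the truncated equations, positivity of the densities is studied by Herzog and Mattingly \cite{HeM}, and the dependence of the mixing rate on the viscosity by Bedrossian and Liss \cite{BL}. Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} reduced the positivity of the top Lyapunov exponent to a bracket condition. Bedrossian and Punshon-Smith \cite{BP} verified it in dimension two, by computer algebra, for cut-offs $N\ge392$, and expressed the belief that their methods extend to dimension three.

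In this paper we improve Romito's theorem in three respects. First, we allow an arbitrary additive noise and obtain stronger conclusions: positive densities and, at every cut-off, chaos for small viscosity. Second, we settle his claim. It is false for every cut-off $N\ge2$, and it becomes true if the cut-off is at least twice the size of the forced indices. Third, for large cut-offs we reduce the number of Brownian motions to one, on \emph{every} set of indices that generates $\Z^3$. Neither the number of Brownian motions nor the condition on the indices can be improved.

\smallskip

Section \ref{smain} contains the statements and derives the main theorem from the results of the later sections. Sections \ref{fourier} to \ref{single} are algebraic. The control problem and the convergence to equilibrium are treated in the last two sections.

\section{The main theorem}\label{smain}

We write $|k|$ for the Euclidean norm and $\|k\|$ for the sup-norm of $k\in\R^3$, and we set $\K_N=\{k\in\Z^3:0<\|k\|\le N\}$. Let $U$ be the space of real divergence-free fields on the torus $(\R/2\pi\Z)^3$ with Fourier support in $\K_N$, endowed with the $L^2$ norm $|\cdot|$, and let $\Pi_N$ be the orthogonal projection onto $U$. We study
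\begin{equation}\label{sde}
du=\bigl(-\nu Au-B(u,u)\bigr)\,dt+\sum_{j=1}^d g_j\,d\beta^j_t,
\end{equation}
where $A=-\Delta$, $B(u,v)=\frac12\Pi_N(u\cdot\nabla v+v\cdot\nabla u)$, the $g_j$ belong to $U$, and the $\beta^j$ are independent real Brownian motions. Let $P_t(u,\cdot)$ be the transition probabilities and $\Phi_t$ the stochastic flow. The \emph{projective process} is the pair $(u_t,\,D\Phi_tw/|D\Phi_tw|)$ on $U\times\Sp$, where $\Sp$ is the unit sphere of $U$. When the invariant measure is unique, the top Lyapunov exponent is the almost sure limit $\lambda_1(\nu)=\lim_{t\to\infty} t^{-1}\log|D\Phi_t|$.

Let $G$ be the span of $g_1,\dots,g_d$. We call $G$ \emph{determining} if no proper subspace of $U$ contains $G$ and is closed under $B$. For $\cN\subset\K_N$, let $U_\cN\subset U$ be the space of fields with Fourier support in $\pm\cN$. The set $\cN$ is determining in the sense of \cite{Rom} exactly when $U_\cN$ is determining (see the end of Section \ref{lie}).

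\begin{theorem}\label{main}
Let $N\ge1$ and let $G$ be determining.
\begin{enumerate}
\item[(i)] For every $\nu>0$, the system \eqref{sde} has a unique invariant measure $\pi$. This measure and all the $P_t(u,\cdot)$, $t>0$, have smooth, everywhere positive densities. There are $C,\rho>0$ such that
\[
\sup_{|\varphi|\le1+|\cdot|^2}\Bigl|\int\varphi\,dP_t(u,\cdot)-\int\varphi\,d\pi\Bigr|\le Ce^{-\rho t}(1+|u|^2).
\]
\item[(ii)] For every $\nu>0$ the projective process has a unique invariant measure, and $\lambda_1(\nu)/\nu\to+\infty$ as $\nu\to0$. In particular $\lambda_1(\nu)>0$ for small $\nu$.
\end{enumerate}
Conversely, if $G$ is invariant under the translations of the torus and is not determining, then \eqref{sde} has an invariant measure carried by a proper subspace.
\end{theorem}

\begin{proof}
Since $B(u,u)$ is orthogonal to $u$, the generator $\mathcal L$ satisfies
\begin{equation}\label{lyap}
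\mathcal L|u|^2\le-2\nu|u|^2+\sum_j|g_j|^2.
\end{equation}
Hence solutions are global and, by the Krylov--Bogoliubov argument, both $u_t$ and the projective process have invariant measures. Both processes satisfy the parabolic H\"ormander condition by Proposition \ref{hormander}. So they are strong Feller, their transition densities are smooth in all variables, and their invariant measures have smooth densities \cite{IK}. They are irreducible by Proposition \ref{control}, because the solution depends continuously on the Brownian path. Doob's theorem \cite[Theorem 4.2.1]{DZ} gives uniqueness. The rest of (i) is proved in Section \ref{expo}.

For the exponent we use \cite[Theorem C]{BBP}. It concerns equations of the form \eqref{sde} in which $A$ is symmetric and positive definite, and $B(u,u)$ is a non-zero quadratic field which has zero divergence and is orthogonal to $u$. It states that $\lambda_1(\nu)/\nu\to\infty$, provided that the projective process satisfies the parabolic H\"ormander condition uniformly in $\nu\in(0,1)$ and has a unique stationary density for each such $\nu$. The divergence of our field vanishes by \eqref{product} below, and the uniformity is part of Proposition \ref{hormander}.

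Finally, if $G$ is translation invariant, so is the smallest $B$-closed subspace containing it. That subspace is then preserved by $A$, hence by the dynamics, and it carries an invariant measure by \eqref{lyap}.
\end{proof}

The next two theorems describe which noises are determining. If $\cN$ generates a proper subgroup $\Lambda$ of $\Z^3$, then no $G\subset U_\cN$ is determining, and the proper subspace $U_{\Lambda\cap\K_N}$ carries an invariant measure. So only generating sets matter.

\begin{theorem}\label{cutoff}
If $\cN\subset\K_M$ generates $\Z^3$ and $N\ge2M$, then $U_\cN$ is determining. On the other hand, for every $M\ge2$ there is a set $\cN\subset\K_M$ of four indices which generates $\Z^3$, and for which $U_\cN$ is not determining whenever $M\le N\le2M-2$.
\end{theorem}

\begin{theorem}\label{one}
Let $\cN\subset\Z^3\setminus\{0\}$ be a finite set that generates $\Z^3$. There is $N_0=N_0(\cN)$ such that, for each $N\ge N_0$, the line $\R g$ is determining for all $g\in U_\cN$ outside a proper algebraic subset.
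\end{theorem}

Thus, for Lebesgue-almost every $g\in U_\cN$ and all $N\ge N_0$, conclusions (i) and (ii) hold for the equation driven by the single term $g\,d\beta_t$. They also hold if any further independent noise is added.

Some questions are left open. Theorem \ref{cutoff} does not decide the value $N=2M-1$, and we have not optimised $N_0$. When the noise is not determining we do not count the invariant measures; for non-uniqueness in two dimensions see Hairer and Stacy \cite{HS}.

\section{The nonlinearity in the Fourier coordinates}\label{fourier}

Let $\chi_k=e^{ik\cdot x}$ and $H_k=\{a\chi_k:a\in\C^3,\ a\cdot k=0\}$, where the dot product is bilinear. The complexification of $U$ is $H=\bigoplus_{k\in\K_N}H_k$. On $H$ we consider the commutative, non-associative product $u\circ v=-2iB(u,v)$. It is given by
\begin{equation}\label{product}
a\chi_m\circ b\chi_n=P_{m+n}\bigl[(a\cdot n)b+(b\cdot m)a\bigr]\chi_{m+n}
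\end{equation}
if $m+n\in\K_N$, and by zero otherwise. Here $P_k$ is the projection onto $k^\perp$. The product vanishes if $m$ and $n$ are parallel. We write $L_xy=x\circ y$, and $\alg{X}$ for the subalgebra generated by $X$. Thus $G$ is determining if and only if $\alg G=H$.

A subspace $S$ is \emph{graded} if it is the sum of the spaces $S_k=S\cap H_k$. For $z\in(\C^*)^3$, multiplying each $H_k$ by $z_1^{k_1}z_2^{k_2}z_3^{k_3}$ is an automorphism of $H$. We call these the \emph{diagonal automorphisms}.

Given a plane through the origin, with unit normal $E$, we set for $m,n$ in the plane
\[
h_m=(E\times m)\chi_m,\qquad\theta_m=E\chi_m,\qquad D(m,n)=E\cdot(m\times n).
\]
Then $h_m,\theta_m$ is a basis of $H_m$, and \eqref{product} gives, for $m+n\in\K_N$,
\begin{equation}\label{table}
\begin{gathered}
h_m\circ h_n=D(m,n)\frac{|n|^2-|m|^2}{|m+n|^2}\,h_{m+n},\\
h_m\circ\theta_n=D(m,n)\,\theta_{m+n},\qquad\theta_m\circ\theta_n=0.
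\end{gathered}
\end{equation}
If $m,n$ span the plane, $a\chi_m$ has a non-zero $h_m$-component exactly when $a\cdot n\neq0$. The following lemma, a variant of the computations in \cite[Section 4]{Rom}, is read off from \eqref{table}.

\begin{lemma}\label{basic}
Let $m,n\in\K_N$ be linearly independent, with $m+n\in\K_N$, and let $x=a\chi_m\in H_m$ be non-zero.
\begin{enumerate}
\item[(i)] $x\circ H_n\neq0$.
\item[(ii)] If $a\cdot n\ne0$ and $|m|\neq|n|$, then $L_x:H_n\to H_{m+n}$ is bijective.
\item[(iii)] If $|m|=|n|$, then $H_m\circ H_n=\C\theta_{m+n}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{fill}
Let $S$ be a subspace stable under multiplication by $H_b$ and $H_{-b}$. If $a\chi_q\in S$, $a\cdot b\neq0$ and $\|q+b\|\le N$, then $H_q\subset S$.
\end{lemma}

\begin{proof}
The vectors $q$ and $b$ are independent, and we use their plane. By \eqref{table}, $h_{-b}\circ(\theta_b\circ a\chi_q)$ is a non-zero multiple of $\theta_q$. Together with $a\chi_q$ it spans $H_q$.
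\end{proof}

\begin{lemma}\label{ideal}
Let $e_1,e_2,e_3$ be the unit vectors of $\Z^3$. A non-zero graded subspace $S$ that is stable under multiplication by all the $H_{\pm e_i}$ is equal to $H$.
\end{lemma}

\begin{proof}
The nearest-neighbour graph on $\K_N$ stays connected when the edges lying on the coordinate axes are removed. By Lemma \ref{basic}(i), $S_q\ne0$ for all $q\in\K_N$. Given $0\neq a\chi_q\in S$, choose $i$ with $a\cdot e_i\ne0$, and apply Lemma \ref{fill} with $b=\pm e_i$, the sign being such that $\|q+b\|\le N$.
\end{proof}

\section{The Lie algebra generated by the dynamics}\label{lie}

The bracket condition for the projective process depends on the Lie algebra generated by the operators $L_x$. We identify it by producing one element of rank one, which joins two opposite corners of the cube. We then use the following form of Cartan's classification of irreducible linear Lie algebras of infinite type \cite{GQS,Wil}: \emph{an irreducible complex Lie subalgebra of $\mathfrak{gl}(V)$ which contains an operator of rank one is $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{csp}(V)$ or $\mathfrak{sp}(V)$.}

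\begin{proposition}\label{sl}
For every $N\ge1$, the operators $B(g,\cdot)$, $g\in U$, generate the Lie algebra $\mathfrak{sl}(U)$.
\end{proposition}

\begin{proof}
It suffices to show that the complex Lie algebra $\mathfrak g$ generated by the $L_x$, $x\in H$, is $\mathfrak{sl}(H)$. Its elements have zero trace by \eqref{product}.

\emph{Irreducibility.} Let $I\neq0$ be an invariant subspace. Order $\K_N$ by a linear functional which is injective on it. The leading Fourier components of the elements of $I$ span a graded subspace of the same dimension as $I$. This subspace is invariant, since for $x\in H_m$ the product of $x$ with the leading component of $v$ is either zero or the leading component of $x\circ v$. By Lemma \ref{ideal}, $I=H$.

\emph{An element of rank one.} Let $m=(N,N,0)$, $n=(0,0,N)$ and $c=m+n$. We use the plane of these vectors and put $\delta=D(m,n)\ne0$. The operator
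\[
R=[L_{\theta_m},[L_{h_n},L_{h_c}]]\in\mathfrak g
\]
shifts the indices by $2c$, so it vanishes on $H_q$ for $q\neq-c$. On $H_{-c}$, the terms in which $L_{h_c}$ acts first or last pass through the index $0$ and vanish. Hence on $H_{-c}$
\[
R=-L_{\theta_m}L_{h_c}L_{h_n}-L_{h_n}L_{h_c}L_{\theta_m}.
\]
By \eqref{table}, $R\theta_{-c}=0$. Since $|c|^2=|m|^2+|n|^2$, the two triple products act on $h_{-c}$ as follows:
\[
h_{-c}\mapsto\delta h_{-m}\mapsto-\delta^2h_n\mapsto\delta^3\theta_c,\qquad
h_{-c}\mapsto\delta\theta_{-n}\mapsto-\delta^2\theta_m\mapsto\delta^3\theta_c.
\]
So $Rh_{-c}=-2\delta^3\theta_c$, and $R$ has rank one.

\emph{There is no invariant symplectic form.} Suppose that $\mathfrak g$ preserves a symplectic form $\omega$. The diagonal automorphisms normalise $\mathfrak g$, so by Schur's lemma they multiply $\omega$ by scalars. Hence there is $k$ such that $\omega$ pairs $H_q$ only with $H_{k-q}$. Non-degeneracy gives $k-\K_N=\K_N$, so $k=0$. By Lemma \ref{basic}(iii), there is a non-zero $z\in H_{-e_1-e_2}$ which is $\omega$-orthogonal to $H_{e_1}\circ H_{e_2}$. For $x\in H_{e_1}$ and $y\in H_{e_2}$, invariance gives $\omega(x\circ z,y)=\omega(x\circ y,z)=0$. Thus $z\circ H_{e_1}=0$, against Lemma \ref{basic}(i).

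The classification leaves only $\mathfrak g=\mathfrak{sl}(H)$.
\end{proof}

Let $X_0(u)=-\nu Au-B(u,u)$, and regard the elements of $U$ as constant vector fields. A field $X$ on $U$ lifts to the field
\[
\widetilde X(u,w)=\bigl(X(u),\ DX(u)w-(DX(u)w,w)\,w\bigr)
\]
on $U\times\Sp$, and lifting preserves brackets. The projective process is driven by the lifts of $X_0,g_1,\dots,g_d$. Let $\mathfrak i$ be the ideal generated by the $g_j$ in the Lie algebra of these fields. The parabolic H\"ormander condition asks that $\mathfrak i$, or its lift, span the tangent space at each point.

\begin{proposition}\label{hormander}
If $G$ is determining, there is a finite list of brackets in $\mathfrak i$ whose lifts span the tangent space at every point of $U\times\Sp$, for every $\nu\ge0$. In particular the condition holds uniformly for $\nu\in[0,1]$ on bounded sets.
\end{proposition}

\begin{proof}
For constant fields $g,g'$ we have
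\[
[g,X_0]=-\nu Ag-2B(g,\cdot),\qquad[g',[g,X_0]]=-2B(g,g').
\]
By the second formula $\mathfrak i$ contains all constant fields, through expressions that do not depend on $\nu$. By the first one it contains the linear fields $B(g,\cdot)$, $g\in U$, and then all of $\mathfrak{sl}(U)$ by Proposition \ref{sl}. The lifts of the constant fields span the tangent space of $U$, and those of $\mathfrak{sl}(U)$ supply the tangent space of $\Sp$. The same finitely many brackets serve for all $\nu$. They depend polynomially on $\nu$, so uniformity follows by compactness.
\end{proof}

In \cite{Rom}, $\cN$ is called determining if the Lie algebra generated by $X_0$ and $U_\cN$ contains all constant fields. We have just seen that this holds if $\alg{U_\cN}=H$. If instead $\alg{U_\cN}$ is proper, all those fields are tangent to its real part. So the two definitions agree.

\section{Determining sets of indices}\label{determining}

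To reach an index we have to write it as a sum of forced indices, in such a way that no partial sum leaves the cube and no step is parallel to the current position. The next proposition shows that a factor two leaves enough room.

\begin{proposition}\label{lattice}
Let $\cN\subset\K_M$ span $\R^3$, let $\Lambda$ be the lattice it generates, and let $N\ge2M$. Then $S=\alg{U_\cN}$ contains $H_z$ for every $z\in\Lambda$ with $0<\|z\|\le(M+1)/2$.
\end{proposition}

\begin{proof}
The algebra $S$ is graded and stable under conjugation. So the set $\cT=\{k\in\K_M:S_k\ne0\}$ is symmetric, and $\cN\subset\cT\subset\Lambda$. By Lemma \ref{fill}, applied with a suitable $b\in\cN$, we have $H_k\subset S$ for every $k\in\cT$.

\emph{Step 1. A walk which starts at $0$, has steps in $\cT$, stays in $\K_N\cup\{0\}$ and ends in $\K_M$, ends in $\cT$.}

Let $\Sigma$ be the smallest set which contains $\cT$, and which contains $q+p$ whenever $q\in\Sigma$, $p\in\cT$, $p\nparallel q$ and $q+p\in\K_N$. By Lemma \ref{basic}(i), $S_q\ne0$ for $q\in\Sigma$. Hence $\Sigma\cap\K_M=\cT$. The cube is convex, so
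\begin{equation}\label{chain}
(q+\Z p)\cap\K_N\subset\Sigma\qquad\text{if }q\in\Sigma,\ p\in\cT,\ p\nparallel q.
\end{equation}

If $q,p\in\cT$ are parallel and $q+p\in\K_M$, take $r\in\cT$ not parallel to them. The path $q$, $q+r$, $q+r+p$, $q+p$ shows that $q+p\in\cT$. By the Euclidean algorithm, each line $\ell$ through $0$ that meets $\cT$ contains a vector $p_\ell\in\cT$ with $\cT\cap\ell=\Z p_\ell\cap\K_M$.

Moreover $\Sigma\cap\ell\subset\Z p_\ell$. Indeed, if $q\in\Sigma\cap\ell$ is not in $\cT$, then $q-r\in\Sigma$ for some $r\in\cT\setminus\ell$. Choose $q_*\in q+\Z p_\ell$ with $\|q_*\|\le M$. By \eqref{chain}, $q_*-r\in\Sigma$. So $q_*$ is $0$ or belongs to $\cT$, and $q\in\Z p_\ell$.

Now the walk never leaves $\Sigma\cup\bigcup_\ell\Z p_\ell$. A step $p\in\ell$ from a point of $\ell$ remains in $\Z p_\ell$. A step $p$ from a point $q\nparallel p$ lands in $\Sigma$: by definition if $q\in\Sigma$, and by \eqref{chain} applied to $p+\Z p_{\ell'}$ if $q\in\Z p_{\ell'}$. The points of this set in $\K_M$ are those of $\cT$, and Step 1 is proved.

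We obtain walks by rounding. Let $v_1,\dots,v_s\in\cT$, let $c_i\in\R$, and let $n_i$ be an integer nearest to $c_i$. Round each $tc_i$ to a nearest integer as $t$ goes from $0$ to $1$, changing one coordinate at a time. This gives a walk from $0$ to $\sum n_iv_i$ whose points have sup-norm at most
\begin{equation}\label{round}
\Bigl\|\sum c_iv_i\Bigr\|+\frac{sM}2.
\end{equation}

\emph{Step 2. $\cT$ contains a basis of $\Lambda$.}

Choose independent $b_1,b_2,b_3\in\cT$ with the least $|\det(b_1,b_2,b_3)|$, and let $\Lambda_0$ be their lattice. Suppose that $v=\sum a_ib_i\in\cT$ is not in $\Lambda_0$. We claim that there is
\[
w=\sum\alpha_ib_i\in(\Lambda_0+\Z v)\cap\K_M\qquad\text{with all }|\alpha_i|\le\tfrac12.
\]
This is a variant of Minkowski's classical remark on lattice octahedra. Represent each class of the finite cyclic group $(\Lambda_0+\Z v)/\Lambda_0$ with coordinates $|\alpha_i|\le\frac12$. It is enough to find a non-zero class with $\sum|\alpha_i|\le1$.

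If there is a subgroup of odd prime order $m$, the mean of $|\alpha_i|$ over its non-zero elements is $0$ or $\frac{m+1}{4m}\le\frac13$, and we are done. Otherwise the order is a power of two. The element of order two will do, unless it is $(\frac12,\frac12,\frac12)$. In that case an element of order four, if there is one, has all $|\alpha_i|=\frac14$. The remaining case is that all $a_i\in\frac12+\Z$. Changing the signs and the order of the $b_i$, we may assume $\frac12\le a_1\le a_2\le a_3$. With $t=1/(2a_3)$,
\[
w=\tfrac12(b_1+b_2+b_3)=tv+(\tfrac12-ta_1)b_1+(\tfrac12-ta_2)b_2.
\]
The coefficients are non-negative and add up to $1+t(1-a_1-a_2)\le1$. So $w\in\K_M$, and the claim is proved.

Write $w=jv+\sum n_ib_i$ with integer coefficients. Then $n_i$ is an integer nearest to $-ja_i$. Round the relation $jv-\sum ja_ib_i=0$. By \eqref{round} with $s=4$, the walk stays within $2M$, so $w\in\cT$ by Step 1. Replacing by $w$ a vector $b_i$ with $\alpha_i\neq0$ gives a smaller non-zero determinant, which is a contradiction. Hence $\cT\subset\Lambda_0$ and $\Lambda_0=\Lambda$.

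\emph{Step 3.} Let $z=\sum n_ib_i$ with $0<\|z\|\le(M+1)/2$. By \eqref{round} with $s=3$, there is a walk to $z$ whose points have norm at most $2M+\frac12$, hence at most $2M$. By Step 1, $z\in\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
If $\Lambda=\Z^3$, the proposition gives $H_{\pm e_i}\subset S$, and $S=H$ by Lemma \ref{ideal}.

For the second part let $m=M-1$, and let $\cN$ consist of
\begin{align*}
v_0&=(M,M,m),&v_1&=(M,-m,-m),\\
v_2&=(-M,m,-M),&v_3&=(-m,-M,M).
\end{align*}
The sum of the four vectors is $e_1$, and $v_0+v_1=2Me_1+e_2$. Modulo $e_1$ and $e_2$ we have $v_1-v_2=e_3$. So $\cN$ generates $\Z^3$. By inspection, $\|v_i\pm v_j\|\ge2M-1$ for $i\neq j$. Therefore $B$ vanishes identically on the proper subspace $U_\cN$ when $N\le2M-2$.
\end{proof}

With $M=N$, this is a counterexample to \cite[Claim 1]{Rom} for every $N\ge2$. In this example \eqref{sde} has a Gaussian invariant measure carried by a subspace of dimension $16$.

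\section{A single Brownian motion}\label{single}

The algebra generated by one element need not be graded, so we cannot follow it mode by mode. Instead we bound its dimension from below, by letting the generator degenerate.

For a complex subspace $V\subset H$, call a finite family in $H$ \emph{admissible} if it generates an algebra of dimension at most $\max_{g\in V}\dim\alg g$. We shall use the following facts.
\begin{itemize}
\item Each $g\in V$ is admissible. So is every finite family in the algebra generated by an admissible family, and so is the image of an admissible family under an automorphism.
\item A limit of admissible families of the same cardinality is admissible. Indeed, a bound on the dimension is expressed by the vanishing of minors formed with iterated products.
\item If an admissible family generates an algebra containing $V$, then $\alg g=\alg V$ for some $g\in V$. This is because $\alg g\subset\alg V$ for all $g\in V$.
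\end{itemize}
We write $V_\cN=\bigoplus_{k\in\pm\cN}H_k$. Throughout this section, ``$N$ large'' means larger than a constant that depends only on the indices in $\cN$.

\begin{proposition}\label{three}
Let $\cN=\{k,p_1,p_2\}$ be linearly independent and let $N$ be large. Then $\alg g=\alg{V_\cN}$ for some $g\in V_\cN$.
\end{proposition}

\begin{proof}
We may assume $|k|\le|p_1|,|p_2|$. Put $E_i=k\times p_i$ and $\Delta=E_1\cdot p_2=-E_2\cdot p_1\neq0$. Let $W_i$ be the sum of the $H_q$ with $q\in(\pm p_i+\Z k)\cap\K_N$. On $W_i$ we use the bases $h_q,\theta_q$ of the plane of $k$ and $p_i$. For complex vectors $a,b\perp k$ let
\[
x=a\chi_k,\qquad y=b\chi_{-k},\qquad g_0=x+y,\qquad L=L_{g_0}.
\]
The operator $L$ preserves $W_1$ and $W_2$.

\emph{Step 1. For all $a,b$ and all $v_i\in H_{p_i}\oplus H_{-p_i}$, the family $(g_0,L^6v_1,L^6v_2)$ is admissible.}

Let $v=v_1+v_2$ and $g=g_0+tv$. Since $g_0\circ g_0=0$, the pair $(g,g\circ g/2t)$ tends to $(g_0,Lv)$ as $t\to0$. So the latter pair is admissible.

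Consider the indices $q_j=p+jk\in\K_N$, where $p=\pm p_i$. They form an interval in $j$. By \eqref{table}, $L$ preserves the span of the $\theta_{q_j}$, and
\[
L\theta_{q_j}=(a\cdot p)\theta_{q_{j+1}}+(b\cdot p)\theta_{q_{j-1}}.
\]
Modulo that span, with $\hat h_j=h_{q_j}/|q_j|^2$ and $\kappa_j=1-|k|^2/|q_j|^2$,
\[
L\hat h_j=\kappa_j\bigl((a\cdot p)\hat h_{j+1}+(b\cdot p)\hat h_{j-1}\bigr).
\]
Terms with index outside $\K_N$ are omitted. Suppose that $s_i^2=(a\cdot p_i)(b\cdot p_i)\ne0$. Then the two diagonal blocks of $L$ are similar to $s_iJ$ and $s_iJ\kappa$, where $J$ is the adjacency matrix of a path and $\kappa=\operatorname{diag}(\kappa_j)$. The four numbers $a\cdot p_i$, $b\cdot p_i$ are independent parameters. Hence, for a dense set of $(a,b)$, the restrictions of $L$ to $W_1$ and $W_2$ have no common non-zero eigenvalue.

We next bound the Jordan blocks at the eigenvalue zero. The matrix $J$ is diagonalisable. The real matrix $J\kappa$ is symmetric for the bilinear form defined by $\kappa$. So the last $\lfloor s/2\rfloor$ vectors of a Jordan chain of length $s$ at zero span an isotropic subspace. At most two of the $\kappa_j$ are non-positive, since $p\nparallel k$. Thus $\lfloor s/2\rfloor\le2$ and $s\le5$. It follows that the Jordan blocks of $L$ at zero on $W_i$ have size at most $6$.

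By the Chinese remainder theorem, there is a polynomial $f$ with $f(0)=0$ such that $f(L)=L^6$ on $W_1$ and $f(L)=0$ on $W_2$. Hence $L^6v_1=f(L)v$ belongs to $\alg{g_0,Lv}$, and likewise $L^6v_2$. This proves Step 1 for a dense set of $(a,b)$, and so for all $(a,b)$.

\emph{Step 2. After changing the signs of $p_1,p_2$ if necessary, the following elements form an admissible family:}
\begin{equation}\label{family}
E_1\chi_{p_1+jk},\quad E_2\chi_{p_2-jk}\quad(j\ge6),\qquad E_1\chi_{-p_1+n_1k},\quad E_2\chi_{-p_2-n_2k}.
\end{equation}
\emph{Here all indices are required to lie in $\K_N$, and $n_1,n_2$ are as large as possible.}

Take $a=E_2$ and $b=E_1$. On $W_1$ the operator $L_x$ raises the index by $k$, and $a\cdot p_1\neq0$. The operator $L_y$ kills $\theta_q$ and sends $h_q$ to a multiple of $\theta_{q-k}$. Let $n(q)$ be the largest $n$ with $q+nk\in\K_N$. Then $L^j\theta_{p_1}$ is a non-zero multiple of $\theta_{p_1+jk}$ for $j\le n(p_1)$, and is zero for larger $j$.

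We claim that, for a suitable sign of $p_1$, there are $z\in H_{-p_1}$ and $n>n(p_1)$ such that $L^nz$ is a non-zero multiple of $\theta_{-p_1+n_1k}$, where $n_1=n(-p_1)$. If $n(p_1)\ne n(-p_1)$, choose the sign so that $n_1>n(p_1)$, and take $z=\theta_{-p_1}$, $n=n_1$. Otherwise choose the sign so that $p_1\cdot k\le0$, put $q_l=-p_1+lk$, and take $z=h_{q_0}$, $n=n_1+2$. In the expansion of $(L_x+L_y)^nz$ only the terms with exactly one factor $L_y$ survive. By \eqref{table}, their sum is a non-zero constant times
\[
\Bigl(\sum_{j=0}^{n_1}\ \prod_{0\le l<j}\frac{|q_l|^2-|k|^2}{|q_{l+1}|^2}\Bigr)\theta_{q_{n_1}}.
\]
Since $|q_l|\ge|p_1|\ge|k|$ for $l\geq0$, the coefficient is at least $1$. The claim is proved.

Now take $v_1=\theta_{p_1}+\varepsilon z$. For $N$ large $n(p_1)\ge6$, so for $\varepsilon\neq0$ the algebra $\alg{g_0,L^6v_1}$ contains $\theta_{-p_1+n_1k}$, as well as all $L^jv_1$ with $j\ge6$. Choose $v_2$ in the same way, with $-k$ in place of $k$ and the roles of $x$ and $y$ exchanged. Letting $\varepsilon\to0$ gives \eqref{family}.

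\emph{Step 3. The algebra $S$ generated by \eqref{family} contains $V_\cN$.}

Let $r=p_2-p_1$ and $w=E_1+E_2$. By \eqref{product}, the product of $E_1\chi_m$ and $E_2\chi_n$ is $\pm\Delta(P_qw)\chi_q$ whenever $q=m+n\in\pm r+\Z k$, $m\in\mp p_1+\Z k$ and $n\in\pm p_2+\Z k$. Fix an integer $i\ge\|p_1\|+\|p_2\|$. For $N$ large we have $n_1-i\ge6$ and
\[
\|p_2-(n_1-i)k\|\le\|p_2\|+N+\|p_1\|-i\|k\|\le N.
\]
The same holds for $p_1+(n_2-i)k$. Hence
\begin{equation}\label{diag}
(P_qw)\chi_q\in S\qquad\text{for }q=\pm(r+ik).
\end{equation}
We shall use only finitely many values of $i$, chosen independently of $N$.

We now work in the plane of $k$ and $r$, with unit normal $E$. Write $w=w_1E\times k+w_2E$. Here $w_1\ne0$, because $w\cdot r=2\Delta$. For $q$ in this plane,
\begin{equation}\label{pw}
(P_qw)\chi_q=w_1\frac{k\cdot q}{|q|^2}\,h_q+w_2\theta_q.
\end{equation}
Let $r_\perp=P_kr$ and $\sigma=\pm1$. Take two indices from \eqref{diag} of the form $q=r_\perp+\tau k$ and $q'=-r_\perp+\tau'k$, with $\tau+\tau'=\sigma$ and $\tau$ large. By \eqref{table} and \eqref{pw}, the product of the corresponding elements is
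\[
D(q,q')\frac{w_1|k|^2(\tau'-\tau)}{|q|^2|q'|^2}\Bigl(\tau\tau'|k|^2\,w\chi_{\sigma k}-|r_\perp|^2w_2\,\theta_{\sigma k}\Bigr).
\]
The factor in front is non-zero. Using two different values of $\tau\tau'$, we get $w\chi_{\pm k}\in S$.

For $q\in\pm p_i+\Z k$ we have $w\cdot q\neq0$ and $w\chi_{\sigma k}\circ E_i\chi_q=(w\cdot q)E_i\chi_{q+\sigma k}$. So, by \eqref{family}, $S$ contains $E_i\chi_q$ for all such $q$ in $\K_N$. We may therefore repeat the argument with $-p_1$ in place of $p_1$, and we obtain $(E_2-E_1)\chi_{\pm k}\in S$. Thus $H_{\pm k}\subset S$.

Finally, let $q=\pm(r+ik)$ with $i$ large and fixed. By \eqref{diag} and \eqref{pw}, $S$ contains elements of $H_q$ and of $H_{q-k}$ with non-zero $h$-component. Multiplying the second one by $\theta_k$ gives $\theta_q\in S$, so $H_q\subset S$. Since $E_1\cdot q$ and $E_2\cdot q$ are non-zero, Lemma \ref{fill} gives $H_{\pm p_1},H_{\pm p_2}\subset S$.
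\end{proof}

The remaining indices can be added one at a time.

\begin{proposition}\label{more}
Let $\cN=\cN'\cup\{p\}$, where $\cN'$ spans $\R^3$, and let $N$ be large. If $H'=\alg{V_{\cN'}}$ is generated by some $g'\in V_{\cN'}$, then $\alg{V_\cN}$ is generated by some $g\in V_\cN$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the lattice generated by $\cN'$. The algebra $H'$ is graded, with indices in $\Lambda$. By Proposition \ref{lattice} with $M=\lfloor N/2\rfloor$, it contains $H_\lambda$ for all $\lambda\in\Lambda$ with $0<\|\lambda\|\le N/4$. So we may assume $p\notin\Lambda$. Admissibility will refer to $V_\cN$.

Fix $0\neq z\in H_p$. For $x\in H'$ choose a linear combination $f_x$ of iterated products in one variable, with $f_x(g')=x$. We can make $f_x$ depend linearly on $x$, and take for $f_{g'}$ the identity. Put
\[
\xi(x)=\frac{d}{ds}\Big|_{s=0}f_x(g'+sz).
\]
Then $\xi$ is linear, its values have indices in $p+\Lambda$, and $\xi(g')=z$. For $x,y\in H'$, the map $F=f_x\circ f_y-f_{x\circ y}$, where $\circ$ is the pointwise product, vanishes at $g'$. Letting $s\to0$ in the pair $(g'+sz,F(g'+sz)/s)$, we see that $(g',\eta)$ is admissible, where
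\[
\eta=x\circ\xi(y)+y\circ\xi(x)-\xi(x\circ y).
\]

We claim that $\eta\neq0$ for some $x,y$. Otherwise $\xi$ is a derivation of $H'$ into $H$, and so is each of its parts $\xi_\delta$ that shift the indices by a fixed $\delta$. Since $\xi(g')=z$, there is $k\in\pm\cN'$ such that $\xi_\delta\ne0$ on $H_k$, where $\delta=p-k\ne0$. Write $k=q_1+q_2$, with $q_1,q_2\in\Lambda$ independent and of different lengths, $q_i\nparallel\delta$ and $|q_i+\delta|\ne|q_i|$. These conditions only exclude the zeros of a non-zero polynomial, and the choice does not depend on $N$. For $x\in H_{q_i}$ we have $x\circ x=0$, so $x\circ\xi_\delta(x)=0$. By Lemma \ref{basic}(ii), $\xi_\delta(x)=0$ for all $x$ outside a line of $H_{q_i}$, hence for all $x\in H_{q_i}$. The same lemma gives $H_k=H_{q_1}\circ H_{q_2}$. So $\xi_\delta=0$ on $H_k$, a contradiction.

Thus a basis of $H'$, together with some $\eta\ne0$, is admissible. The diagonal automorphisms preserve $H'$. Applying them, rescaling and passing to the limit, we may replace $\eta$ by one of its non-zero Fourier components. So there is an admissible family generating a graded algebra $S\supset H'$, with $S_q\neq0$ for some $q\in p+\Lambda$.

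Say that a coset of $\Lambda$ is \emph{reached} if it contains an index $q$ with $S_q\ne0$. Let $R$ be a large constant that depends only on $\cN$. If $S_q\neq0$ and $\|q\|>R$, choose $\lambda\in\Lambda$, not parallel to $q$, at a bounded distance from $q/5$. Then $\|\lambda\|\le N/4$, $\|q-\lambda\|<\|q\|$, and $S_{q-\lambda}\ne0$ by Lemma \ref{basic}(i). So each reached coset contains some $q\in\K_R$ with $S_q\neq0$. Every other $\tilde q\in\K_R$ in the same coset is obtained from $q$ in two bounded steps in $\Lambda$, neither of them parallel to its starting point. By Lemmas \ref{basic}(i) and \ref{fill}, $H_{\tilde q}\subset S$.

Choosing independent representatives in $\K_R$, we see that the sum of two reached cosets is reached. So the reached cosets form a subgroup of the finite group $\Z^3/\Lambda$. In particular $H_{\pm p}\subset S$, and $V_\cN\subset S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
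Start from three independent indices of $\cN$ and apply the two propositions. For $N$ large, some $g\in V_\cN$ generates $\alg{V_\cN}$, which is $H$ by Theorem \ref{cutoff}. So some determinant formed with iterated products of $g$ is a non-zero polynomial on $V_\cN$. It does not vanish identically on the real form $U_\cN$, and $\alg g=H$ wherever it does not vanish.
\end{proof}

\section{The control problem}\label{scontrol}

We consider the system
\begin{equation}\label{ctrl}
\dot u=-\nu Au-B(u,u)+h(t),\qquad\dot w=-\nu Aw-2B(u,w),
\end{equation}
with $h\in L^2(0,T;G)$. A control is \emph{regular} if the derivative of $h\mapsto u(T)$ at that control is onto. The argument of \cite{Rom} relies on the identity $B(g,g)=0$ for $g$ in a single mode, which is not available for a general $G$. We replace it by the recurrence of the Euler flow, an idea that goes back to Lobry \cite{Lob} (see also \cite{Hai}), and we remove the viscosity by scaling.

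We use two classical facts about a bracket generating family of complete vector fields on a connected manifold of dimension $n$ (see \cite[Chapter 8]{AgS}).
\begin{itemize}
\item (Krener.) For each point $x$ there are fields $Y_1,\dots,Y_n$ of the family, and times $t_i>0$, at which the map $(t_1,\dots,t_n)\mapsto e^{t_nY_n}\cdots e^{t_1Y_1}x$ has rank $n$.
\item (Lobry.) If the family is $\{X_0+h:h\in G\}$ and the recurrent points of $X_0$ are dense, then any point can be steered to any other.
\end{itemize}

\begin{proposition}\label{control}
Let $G$ be determining and let $\nu,T>0$. Given $u_0,u_1\in U$ and $w_0,w_1\in\Sp$, there are regular controls that steer $u_0$ to $u_1$ in time $T$, and for which $w(0)=w_0$ gives $w(T)/|w(T)|$ arbitrarily close to $w_1$.
\end{proposition}

\begin{proof}
We first take $\nu=0$. The family is bracket generating on $U$ and on $U\times\Sp$, by Proposition \ref{hormander}. The flow of $X_0$ preserves volume and norm, so its recurrent points are dense. Hence any point of $U$ can be steered to any other.

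Call \emph{loop} a piecewise constant control that steers $0$ to $0$, and let $\Gamma$ be the set of the linear maps $w(0)\mapsto w(\tau)$ along loops, $\tau$ being the duration. Loops can be concatenated. If $(u(t),w(t))$ solves \eqref{ctrl}, then $(-u(\tau-t),w(\tau-t))$ solves it with the control $h(\tau-t)$. So $\Gamma$ is a group.

Apply Krener's theorem on $U\times\Sp$ at a point $(0,w)$. The reachable set contains $\{\bar u\}\times O$ for some $\bar u\in U$ and some non-empty open $O\subset\Sp$. Appending a fixed control from $\bar u$ to $0$ shows that the $\Gamma$-orbit of $w$ in $\Sp$ has an interior point. Hence all orbits are open, and $\Gamma$ is transitive on $\Sp$.

The control given by Krener's theorem is also regular. Let $h_i$ be its values and $s_i$ its switching times, and let $J_s$ be the derivative of the flow on $U$ from time $s$ to the final time. The derivative $\partial_i$ of the endpoint in $U$ with respect to $t_i$ equals $J_s(X_0(u(s))+h_i)$, for every $s$ in the $i$-th interval. Since $X_0(0)=0$,
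\[
\partial_1=J_0h_1,\qquad\partial_{i+1}-\partial_i=J_{s_i}(h_{i+1}-h_i).
\]
So the spaces $J_sG$ span $U$, and their span is the range of the derivative of the endpoint map. A regular control stays regular when it is continued. Hence any direction can be carried to any other by a regular loop.

Now let $\nu>0$, and let $(\bar u(t),\bar w(t))$ be the solution of \eqref{ctrl} from $(u_0,w_0)$ with $h=0$. Choose a regular inviscid loop $h_*$, of duration $\tau$, that carries the direction of $\bar w(T)$ to $w_1$. For $\lambda$ large, use the zero control up to the time $T_\lambda=T-\tau/\lambda$. After that time put
\[
u(t)=\lambda v(\lambda(t-T_\lambda)),\qquad h(t)=\lambda^2\eta(\lambda(t-T_\lambda)).
\]
We then have to solve
\[
\dot v=-\frac\nu\lambda Av-B(v,v)+\eta,\qquad v(0)=\frac{\bar u(T_\lambda)}\lambda,\qquad v(\tau)=\frac{u_1}\lambda.
\]
As $\lambda\to\infty$, the viscosity and both endpoints tend to $0$. Since $h_*$ is regular, the implicit function theorem provides regular solutions $\eta_\lambda\to h_*$. The equation for $w$ rescales in the same way, so the final direction tends to $w_1$.
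\end{proof}

\section{Positivity and exponential convergence}\label{expo}

We complete the proof of Theorem \ref{main}(i). Let $p_t(u,v)$ be the transition density. That regular controls give positivity is a principle due to Ben Arous and L\'eandre \cite{BAL} (see also \cite{HeM}). For additive noise it has a short proof.

Fix $u_0$, $u_1$ and $T>0$. The solution at time $T$ is a $C^1$ function $\Psi$ of the path $\beta\in C_0([0,T];\R^d)$. By Proposition \ref{control}, there is a path $\beta_*$ such that $\Psi(\beta_*)=u_1$ and $D\Psi(\beta_*)$ is onto. Choose smooth paths $\eta_i$, orthonormal in the Cameron--Martin space, whose images under $D\Psi(\beta_*)$ form a basis of $U$. Decompose $\beta=\sum\zeta_i\eta_i+\beta'$, where $\zeta$ is a standard Gaussian vector independent of $\beta'$.

By the inverse function theorem, for all $\beta'$ in a neighbourhood of $\beta_*'$, the map $\zeta\mapsto\Psi(\beta)$ sends a subset of a fixed bounded set diffeomorphically onto a fixed ball around $u_1$, with bounded Jacobian. This neighbourhood has positive probability. Hence $P_T(u_0,\cdot)$ dominates a multiple of the Lebesgue measure near $u_1$, and $p_T(u_0,u_1)>0$ by continuity.

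The density of $\pi$ is $\int p_1(u,\cdot)\,\pi(du)$, which is therefore locally bounded from below by positive constants. Since $p_1$ is continuous and positive, the measures $P_1(u,\cdot)$ have a common non-zero lower bound as $u$ ranges over any compact set. Together with the drift condition \eqref{lyap}, this is the hypothesis of the theorem of Meyn and Tweedie \cite[Theorem 6.1]{MT}, which gives the exponential estimate with weight $1+|u|^2$.\qed

\end{document}
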